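# A short proof of the Dolich–Goodrick theorem on discrete sets in strong Archimedean groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolich and Goodrick proved that, in an expansion of an Archimedean ordered abelian group with a strong theory, every definable discrete set is a finite union of points and arithmetic progressions, and its image under a definable function is discrete. We give a short proof that uses only the compactness theorem and the pigeonhole principle. We also show that the commensurability clause of the original statement needs a small correction, and determine exactly when its literal form holds.

## 1. Introduction

Throughout, $\mathcal R=(R,+,<,\dots)$ expands a nontrivial ordered abelian group, $R$ carries the order topology, and $\mathbb N=\{0,1,\dots\}$. "Definable" allows parameters. A *definable family* consists of the sets $X_b=\varphi(R,b)$, where $\varphi$ is one formula and $b$ ranges over a definable set.

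A subset of $R$ is *locally finite* if it has finitely many points in each bounded interval. Such a set is discrete. We write $\Delta P$ for the set of differences $y-x$, where $x<y$ are consecutive elements of $P$.

A theory is *strong* if it has no inp-pattern of infinite depth [1]. We use only the following consequence. In no model are there infinite sets $A_k$ and definable families $(U_k(a))_{a\in A_k}$, for $k\in\mathbb N$, such that

- for each $k$, the sets $U_k(a)$, $a\in A_k$, are pairwise disjoint;
- $U_0(a_0)\cap\dots\cap U_k(a_k)\neq\emptyset$ for all $k$ and all $a_0\in A_0,\dots,a_k\in A_k$.

**Theorem** (Dolich–Goodrick [3, Theorem 2.18]). *Suppose that $R$ is Archimedean and $\operatorname{Th}(\mathcal R)$ is strong. Let $P\subseteq R$ be definable, infinite and discrete. Then:*

1. *$\Delta P$ is finite.*
2. *$P=F\cup X_1\cup\dots\cup X_k$, where $F$ is finite and each $X_i=a_i+\mathbb N b_i$ is an infinite arithmetic progression.*
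3. *The $X_i$ can be chosen commensurable: there is $d>0$ with $b_i=\pm d$ for all $i$. So the single progression $\mathbb Zd$ contains a translate of each $X_i$.*
4. *If $f:P\to R$ is definable, then $f(P)$ is discrete, and indeed locally finite.*

Clause (3) of [3] asks for one $\mathbb Z$-indexed progression containing the $X_i$ themselves. That fails for $\mathbb N\cup(\sqrt2+\mathbb N)$ in $(\mathbb R,+,<,\mathbb Z)$. In Section 4 we recover the literal clause in every case where it is true. Statements and numbering from [3] refer to the arXiv version.

### Previous work

The proof in [3] is the only proof of the full theorem that I know. Walsberg [8] and Fujita [5] build on the results of [3], and Andújar Guerrero [2] has recently extended Walsberg's classification to strong expansions of the real ordered group. In [4], Dolich and Goodrick adapt part of their strategy to non-Archimedean groups of burden 2.

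For $R=\mathbb Z$, the combinatorial part can also be obtained from Michaux and Villemaire [6, Theorem 3.7]. They show that if $P\subseteq\mathbb N$ is not eventually periodic, then $(\mathbb N,+,P)$ defines an infinite set with unbounded gaps.

### What is new

The original proof passes through fourteen numbered results. Ours consists of one lemma, its Archimedean restatement, and four short steps. There are three simplifications.

**One lemma controls both small and large scales.** In [3], sequences of scales are constructed three times (2.11, 2.14, 2.27), and further arguments give the order type of $P$ and the boundedness of $\Delta P$ (2.23, 2.25). We show that one relation on scales has no long chains. A minimal element of this relation gives the small-scale bound, and a maximal element gives the large-scale bound. We need no embedding in $\mathbb R$ and no distinction between dense and discrete orders.

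**Clause (4) is proved first.** Clause (1) then follows at once, which removes the separate analysis of the limit points of $\Delta P$ (2.28, 2.29).

**Periodicity needs only one window length.** The argument of [3, 2.31–2.35] is of Morse–Hedlund type [7]. It bounds the number of recurrent words of every length, proves that long recurrent words extend uniquely, and analyses the resulting cycle. We apply the gap bound instead to the sets
$$E_d=\{x\ge 0:\text{exactly one of }x,\ x+d\text{ lies in }P\}.$$
For $P\subseteq\mathbb N$ and $R=\mathbb Z$, the whole argument is as follows. There is one $K$ such that every infinite $E_d$ meets $[x,x+K]$ for all large $x$. Among any $2^{K+1}+1$ consecutive intervals $[x,x+K]$, two carry the same pattern of $P$. So some $E_d$ with $1\le d\le 2^{K+1}$ misses such intervals arbitrarily far out, and is therefore finite.

Three ideas come from [3]: building an inp-pattern from sums at separated scales (2.10), bounding gaps uniformly in a family (2.27), and counting disjoint preimages (2.36). Detecting aperiodicity through large gaps in a definable set goes back to [6]. None of these results is assumed below.

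## 2. The gap lemma

For $s>0$, an *$s$-gap* of $X\subseteq R$ is an interval $[a,a+s)$ with $X\cap[a,a+s)=\{a\}$. Distinct $s$-gaps of $X$ are disjoint.

**Lemma 1.** *Suppose that $\operatorname{Th}(\mathcal R)$ is strong, and let $\mathcal F$ be a definable family of discrete subsets of $R$. There are an integer $n\ge1$ and positive $\varepsilon,K\in R$ such that every $X\in\mathcal F$ has*

*(a) at most $n$ points in each interval $[t,t+\varepsilon)$, and*

*(b) fewer than $n$ distinct $K$-gaps.*

*Proof.* For $r,s>0$, write $r\succ_n s$ if some interval $[t,t+r)$ contains at least $n$ distinct $s$-gaps of a single $X\in\mathcal F$. This is a first-order condition. We claim that for some $n\geq 1$ there is no chain
$$r_0\succ_n r_1\succ_n\dots\succ_n r_n .$$

Suppose otherwise. By compactness, an elementary extension contains elements $r_i>0$ and $t_i$, and members $X_{b_i}$ of the family, such that $[t_i,t_i+r_i)$ contains infinitely many $r_{i+1}$-gaps of $X_{b_i}$ for every $i\in\mathbb N$. Work in this extension. Let $A_i$ be the set of left endpoints of these gaps, translated by $-t_i$, and let $I_i=[0,r_i)$. Then $A_i$ is infinite and definable, and
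$$\text{the intervals }a+I_{i+1}\ (a\in A_i)\text{ are pairwise disjoint subsets of }I_i.\tag{$*$}$$

For $a_0\in A_0,\dots,a_k\in A_k$, put
$$J(a_0,\dots,a_k)=a_0+\dots+a_k+I_{k+1}.$$
By $(*)$, extending a tuple shrinks its interval. Distinct tuples of the same length give disjoint intervals, by $(*)$ at the first coordinate where they differ. For $a\in A_k$, let
$$U_k(a)=A_0+\dots+A_{k-1}+a+I_{k+1}.$$
For fixed $k$ these sets form a definable family. They are pairwise disjoint, since $U_k(a)$ is the union of the intervals $J(a_0,\dots,a_{k-1},a)$. Also $U_0(a_0)\cap\dots\cap U_k(a_k)$ contains the nonempty interval $J(a_0,\dots,a_k)$. This contradicts strength and proves the claim.

Return to $\mathcal R$ and fix $n$ as in the claim. There is $\varepsilon>0$ such that $\varepsilon\succ_n s$ holds for no $s$, and there is $K>0$ such that $r\succ_n K$ holds for no $r$. Otherwise we could build a chain of any length, forwards or backwards.

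(a) Suppose that $[t,t+\varepsilon)$ contains points $x_0<\dots<x_n$ of $X$. As $X$ is discrete, there is $s>0$ such that $[x_i,x_i+s)$ is an $s$-gap for each $i<n$. These gaps lie in $[x_0,x_n)$, so $\varepsilon\succ_n s$, a contradiction.

(b) Any $n$ distinct $K$-gaps of $X$ would lie in some interval $[t,t+r)$, giving $r\succ_n K$. ∎

**Corollary 2.** *In Lemma 1, suppose also that $R$ is Archimedean.*

*(A) For each $L>0$ there is $M\in\mathbb N$ such that $|X\cap[x,x+L]|\le M$ for all $X\in\mathcal F$ and $x\in R$. In particular, every definable discrete set is locally finite.*

*(B) There is $K>0$ such that each $X\in\mathcal F$ that is unbounded above meets $[x,x+K]$ for all sufficiently large $x$. (How large may depend on $X$.)*

*Proof.* (A) Choose $j\in\mathbb N$ with $j\varepsilon>L$, and take $M=jn$.

(B) Take $K$ from Lemma 1. Choose $a_0\in X$ greater than the left endpoints of the finitely many $K$-gaps of $X$. Given $x\ge a_0$, let $a$ be the largest element of the finite set $X\cap[a_0,x]$. Since $[a,a+K)$ is not a gap, it contains another point of $X$. That point lies in $(x,x+K)$. ∎

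## 3. Proof of the theorem

In Steps 1–3 we assume that $P\subseteq[0,\infty)$. By (A), every infinite subset of $P$ is unbounded above, and we can enumerate $P$ as $p_0<p_1<\cdots$.

**Step 1: $f(P)$ is locally finite for every definable $f:P\to R$.**

The preimages under $f$ of the open intervals $(u,v)$ form a definable family of discrete sets. Take $K$ from (B) for this family. By (A), there is $M$ such that $|P\cap[x,x+K]|\le M$ for all $x$.

Suppose that $f(P)$ has $M+1$ accumulation points in $R$, and surround them by pairwise disjoint open intervals. The preimages of these intervals are $M+1$ pairwise disjoint infinite subsets of $P$. All of them meet $[x,x+K]$ when $x$ is large, contradicting the choice of $M$.

So the set $C$ of accumulation points of $f(P)$ in $R$ is finite. Then $f(P)\setminus C$ is definable and discrete, hence locally finite by (A). Therefore $f(P)$ is locally finite.

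**Step 2: $\Delta P$ is finite.**

The set $\Delta P$ is the image of the definable function $p_i\mapsto p_{i+1}-p_i$, so it is locally finite by Step 1. It is bounded by (B), applied to $\{P\}$.

**Step 3: $P$ is eventually periodic.**

For $d>0$ in $R$, let
$$E_d=\{x\ge0:\text{exactly one of }x,\ x+d\text{ lies in }P\}.$$
These sets form a definable family. They are discrete, because $P\cup(P-d)$ is locally finite. Take $K$ from (B) for this family, and define the *window* at $p\in P$ to be
$$W(p)=\{u\in[0,K]:p+u\in P\}.$$
By (A), there is $M$ such that every element of every window is a sum of at most $M$ elements of $\Delta P$. So by Step 2 there are only finitely many distinct windows, say $m$.

For each $i$, choose $p<q$ among $p_i,\dots,p_{i+m}$ with $W(p)=W(q)$. This equality says that
$$E_{q-p}\cap[p,p+K]=\emptyset .$$
The difference $q-p$ is a sum of at most $m$ elements of $\Delta P$, so some value $d$ of it occurs for infinitely many $i$. Then $E_d$ misses $[p,p+K]$ for arbitrarily large $p$. By the choice of $K$, the set $E_d$ is bounded above.

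Thus there is $c\ge 0$ such that $x\in P\iff x+d\in P$ for all $x\ge c$. Since $R$ is Archimedean,
$$P=F\cup(A+\mathbb Nd),\qquad\text{where }F=P\cap[0,c)\text{ and }A=P\cap[c,c+d)\text{ are finite.}$$

**Step 4: arbitrary $P$.**

Let $P_+=P\cap[0,\infty)$ and $P_-=(-P)\cap(0,\infty)$. Apply Steps 1–3 to whichever of these sets are infinite. This gives (1), (2) and (4), since at most one pair of consecutive elements of $P$ lies in different halves, and a union of two locally finite sets is locally finite. It also gives (3) if one half is finite.

Otherwise Step 3 gives eventual periods $d_+$, $d_-$ and $e$ for $P_+$, $P_-$ and the locally finite set $Q=P_+\cup P_-$. The set $Q$ meets only finitely many cosets of $\mathbb Ze$, and it contains an infinite progression with difference $d_+$. Two terms of this progression lie in the same coset, so a positive multiple of $d_+$ lies in $\mathbb Ze$. The same holds for $d_-$. Hence $d_+$ and $d_-$ have a common positive multiple $d$. This is an eventual period of both halves, which proves (3). ∎

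## 4. Complements

Nothing in this section is needed for the proof above.

### The literal form of clause (3)

**Proposition 3.** *Write $P$ as in clauses (2) and (3) of the theorem. The following are equivalent.*

*(i) For some decomposition of $P$ as in (2), a single progression $Y=y+\mathbb Zb$ contains all the infinite progressions of that decomposition.*

*(ii) There is an integer $m\ge1$ with $m(a_i-a_1)\in\mathbb Zd$ for all $i$.*

*In particular, (i) always holds when $R$ is a subgroup of $\mathbb Q$.*

*Proof.* Assume (i). Then $Y$ contains all but finitely many points of $P$, hence two consecutive terms of each $X_i$. So $d\in\mathbb Zb$ and every $a_i$ lies in $Y$. Writing $d=\pm mb$ gives (ii).

Assume (ii). Multiplication by $m$ embeds the group generated by $d$ and the $a_i-a_1$ into $\mathbb Zd$. So this group is cyclic, say $\mathbb Zb$, and $Y=a_1+\mathbb Zb$ contains every $X_i$. ∎

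The structure $(\mathbb R,+,<,\mathbb Z)$ is strong, being a reduct of $(\mathbb R,+,<,\mathbb Z,\mathbb Q)$, which has dp-rank 3 [3, Proposition 3.1]. It defines the discrete set $\mathbb N\cup(\sqrt2+\mathbb N)$, which fails (ii). So the translates in clause (3) cannot be omitted in general.

### Other models of the theory

Remark 2.19 of [3] notes that (1) and (4) persist in non-Archimedean models of $\operatorname{Th}(\mathcal R)$. Our proof gives this for sets and functions defined with arbitrary parameters.

For fixed formulas defining $P$ and $f$, the statement "for all parameters, if $P$ is discrete and $f$ is a function on $P$, then $f(P)$ is discrete" is first-order. So it holds in every model.

For (1), let $\mathcal F$ be the family of all discrete instances in $\mathcal R$ of a given formula, and take $n$ and $K$ from Lemma 1. By the theorem, the sets $\Delta X$ with $X\in\mathcal F$ form a definable family of finite sets. Each has fewer than $n$ elements above $K$ by Lemma 1(b), and boundedly many elements in $[0,K]$ by (A). So $|\Delta X|$ is uniformly bounded, and this bound holds in every model.

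### The small-scale theorem

Lemma 1 does not assume that $R$ is Archimedean, and it also yields [3, Theorem 2.11]: *in a $|T|^+$-saturated model of a strong theory $T$ of densely ordered abelian groups, some interval $(0,\varepsilon)$ contains no infinite definable discrete set.* Indeed, Lemma 1(a) gives an $\varepsilon_\varphi>0$ for the discrete instances of each formula $\varphi$, and saturation gives a positive $\varepsilon$ below all the $\varepsilon_\varphi$.
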